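# MATROIDS WITHOUT LARGE UNIFORM OR PROJECTIVE MINORS OBEY A MOORE BOUND

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Consider a minor-closed class that omits some uniform matroid and, for each finite field, some matroid representable over that field. We prove that a loopless member with $n$ elements and girth $g$ has rank at least $n^{1-c/g}$, where $c$ depends only on the class. We deduce that cosimple matroids of rank $r$ with no $U_{t,t+2}$ or $M(K_t)^*$ minor have girth $O(\log r)$. This settles a conjecture of Geelen, Gerards and Whittle.

## 1. INTRODUCTION

Matroids are finite, undefined terms are as in [16], and logarithms have base two. We write $|M|$, $r(M)$ and $r^*(M)=|M|-r(M)$ for the size, rank and *corank* of a matroid $M$. The *girth* of $M$ is the least size of a circuit, and is infinite when there is no circuit. A matroid is *cosimple* if its dual is simple.

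The Moore bound says that a graph of large girth has few edges; see [1]. In particular, a graph on $n$ vertices with minimum degree at least three has girth $O(\log n)$. The usual proof grows a tree from a vertex, and a matroid has no vertices. Indeed, the conclusion fails for $M(K_t)^*$, which for $t\ge4$ is cosimple and has girth $t-1$ and rank less than $t^2/2$. When $M(K_t)$ is excluded along with its dual, we have the following theorem of Davies, Hatzel, Knauer, McCarty and Ueckerdt [2].

**(1.1)** *For every finite field $\mathbb F$ and integer $t$, the nonempty cosimple $\mathbb F$-representable matroids with no $M(K_t)$ or $M(K_t)^*$ minor have bounded girth.*

This was Conjecture 5.4 of Geelen, Gerards and Whittle [7]. Their Conjecture 5.5 states that if only $M(K_t)^*$ is excluded, then the girth is $O(\log r(M))$, as it is for graphs. The best published bound that we know is $o(|M|)$, which is the dual of a theorem of Geelen [5].

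The conjecture was proposed as a possible application of the structure theorem for matroid minors. We use instead a density theorem of Geelen and Nelson [9, Theorem 1.1], of which we state the part we need.

**(1.2)** *Let $a\ge1$ be an integer, and let $\mathcal M$ be a minor-closed class of matroids. Then one of the following holds.*

(i) *There is an integer $h$ such that the ground set of every $M\in\mathcal M$ of positive rank is the union of at most $r(M)^h$ sets of rank at most $a$.*

(ii) *For some prime power $q$, the class $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids.*

(iii) *The class $\mathcal M$ contains all uniform matroids of rank $a+1$.*

Our first result proves the conjecture, and does not assume representability.

**(1.3)** *For every integer $t\ge2$ there is a constant $c$ such that every cosimple matroid $M$ of rank at least two with no $U_{t,t+2}$ or $M(K_t)^*$ minor has girth at most $c\log r(M)$.*

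This contains the conjecture because $U_{t,t+2}$ is not $\mathrm{GF}(q)$-representable when $t\ge q$. Neither exclusion can be dropped, as the matroids $U_{m,m+2}$ and $M(K_m)^*$ show. For $t\ge5$, cubic graphs of logarithmic girth show that the bound has the right order.

More generally, we determine exactly which minor-closed classes have a Moore bound. Call a minor-closed class *lean* if it omits some uniform matroid and, for every prime power $q$, omits some $\mathrm{GF}(q)$-representable matroid. Every proper minor-closed class of binary matroids is an example.

**(1.4)** *A minor-closed class $\mathcal M$ is lean if and only if there is a constant $c$ such that every loopless $M\in\mathcal M$ of finite girth $g$ satisfies*
$$r(M)\ge |M|^{1-c/g}.$$

One of our tools resembles, and is named after, a device from the proof by Robertson, Seymour and Thomas [17] that cubic graphs of girth at least six have Petersen minors. Their induction tolerates short circuits, provided that one small subgraph, called a breaker, meets all of them. Their breaker is a single circuit, and its existence is part of the hypothesis. Ours is a set of elements, and the main step is to show that a small one always exists. Deleting it doubles the lower bound on the girth, and the step can then be repeated.

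It is convenient to do this with weights. A *length function* on $M$ is a map $w$ from $E(M)$ to the nonnegative reals such that $w(C)\ge1$ for every circuit $C$, where $w(X)$ means $\sum_{e\in X}w(e)$. A circuit $C$ is *short* if $w(C)<2$, and a *breaker* is a set of elements that meets every short circuit. If $M$ has girth at least $g$, then the constant $1/g$ is a length function. We derive (1.3) from the following.

**(1.5)** *For every lean class $\mathcal M$ there is a constant $c$ with the following property. If $M\in\mathcal M$ has a length function $w$ with $w(E(M))\le W$, where $W\ge1$, then $r^*(M)\le cW\log(2W)$.*

Two ideas are borrowed. Growth rate theorems were used to control set systems arising from matroids in [2], and our (2.2) is a variant of the argument there. Doubling the girth repeatedly, by means of a polynomial bound on the number of nearly shortest circuits, is a method of Fenner, Gurjar and Thierauf [4]; Khanna, Putterman and Song [13] combine it with random deletion. Gurjar and Vishnoi [11] proved such a counting bound for regular matroids, using Seymour's decomposition theorem.

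Section 2 shows that the short circuits have bounded Vapnik–Chervonenkis dimension. Section 3 contains the proofs of (1.4) and (1.5). In Section 4 we prove (1.3) and two further consequences. The first extends the edge version of the Erdős–Pósa theorem [3], with the same order of magnitude.

**(1.6)** *For every integer $t\ge2$ there is a constant $c$ such that, for all $k\ge2$, every matroid with no $U_{t,t+2}$ or $M(K_t)^*$ minor has either $k$ disjoint circuits or a set of at most $ck\log k$ elements that meets every circuit.*

Geelen, Gerards and Whittle [6] proved, in dual form, that some function of $k$ suffices. The order $k\log k$ is necessary already for graphs. Geelen and Kabell [8] extended the theorem of [6] to a larger class, which (1.6) does not cover.

The second consequence concerns linear codes. The *matroid of a code* is the column matroid of a generator matrix.

**(1.7)** *Let $\mathbb F$ be a finite field of characteristic $p$, and let $N$ be a $\mathrm{GF}(p)$-representable matroid. There is a constant $c$ such that every linear code over $\mathbb F$ of length $n$, dimension $k\ge1$ and minimum distance $\delta$, whose matroid has no $N$ minor, satisfies $k\delta\le cn\log(2k)$.*

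In particular, $k$ and $\delta$ cannot both be linear in $n$. That weaker statement was conjectured in [7, Section 6], and Nelson and van Zwam [15] derived it from the structure theorem announced in [7]. Our proof does not depend on that theorem.

## 2. SHORT CIRCUITS

This section leads up to (2.4). Throughout it, $\mathcal M$ is a fixed lean class, $\mathcal M^*$ is the class of duals of its members, and all constants depend only on $\mathcal M$. The *nullity* of a set $X\subseteq E(M)$ is $r^*(M|X)$.

**(2.1)** *There are integers $a,h\ge1$ such that the ground set of every $M\in\mathcal M\cup\mathcal M^*$ is the union of at most $(r(M)+1)^h$ sets of rank at most $a$.*

*Proof.* Every uniform matroid is a minor of $U_{t,2t}$ for all large $t$. Hence $U_{t,2t}\notin\mathcal M$ for some $t\ge2$. This matroid is self-dual, so it is not in $\mathcal M^*$ either. Duality preserves representability over each field, so there is no $q$ for which $\mathcal M$ or $\mathcal M^*$ contains all $\mathrm{GF}(q)$-representable matroids. Now apply (1.2) to both classes with $a=t-1$. A matroid of rank zero is covered by one set. □

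Fix $a$ and $h$ as in (2.1). We use (2.1) once for $\mathcal M$ and once for $\mathcal M^*$. The first use gives a weak form of (1.5).

**(2.2)** *There is a constant $c_1$ such that if $M\in\mathcal M$ has a length function $w$ with $w(E(M))\le W$, where $W\ge1$, then $r^*(M)\le c_1W^{2h}$.*

*Proof.* Put $d=r^*(M)$ and $K=2(a+1)W$. We may assume that $d\ge1$. Let $B$ be a basis of $M$, and let $L$ be the set of elements $e\notin B$ with $w(e)\le 1/(2(a+1))$. Then $d-K\le|L|\le d$.

For $P\subseteq B$, let $f(P)$ be the sum of the nullities of the sets $T\cup(B-P)$, taken over all $T\subseteq L$ with $|T|=a+1$. Each term is at most $a+1$, and no term increases when $P$ grows. Also
$$f(\emptyset)=(a+1)\binom{|L|}{a+1}\le d^{a+1}.$$

Suppose that $f(P)>0$. For at least $f(P)/(a+1)$ choices of $T$, the set $T\cup(B-P)$ includes a circuit $C$. Since $w(T)\le1/2$, we have $w(C\cap B)\ge1/2$. Adding any element of $C\cap B$ to $P$ lowers the term of $T$ by one. Therefore
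$$\sum_{b\in B-P}w(b)\bigl(f(P)-f(P\cup\{b\})\bigr)\ge\frac{f(P)}{2(a+1)}.$$
As $w(B)\le W$, some $b\in B-P$ satisfies $f(P\cup\{b\})\le(1-1/K)f(P)$.

Start from the empty set and add such elements for as long as $f$ is positive. Since $f$ is integer-valued and $(1-1/K)^K\le1/2$, we reach a set $P$ with
$$f(P)=0\qquad\text{and}\qquad |P|\le K(a+1)\log d+1.$$
The matroid $M/(B-P)$ belongs to $\mathcal M$ and has rank $|P|$. Any $a+1$ elements of $L$ are independent in it, so each of its sets of rank at most $a$ contains at most $a$ elements of $L$. By (2.1),
$$d\le K+|L|\le K+a\bigl(K(a+1)\log d+2\bigr)^h.$$
The right side is at most a constant times $W^h\sqrt d$, and the result follows. □

The second use of (2.1) limits the ways in which circuits can overlap.

**(2.3)** *Let $C_1,\dots,C_m$ be circuits of $M\in\mathcal M$, let $X$ be their union, and let $d$ be the nullity of $X$. For $e\in X$ let $I(e)=\{i:e\in C_i\}$. Then there are at most $(d+1)^h(m+1)^a$ distinct sets $I(e)$.*

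*Proof.* The matroid $N=(M|X)^*$ belongs to $\mathcal M^*$ and has rank $d$, and each $H_i=X-C_i$ is a hyperplane of $N$. By (2.1), after taking closures, $X$ is the union of at most $(d+1)^h$ flats of $N$ of rank at most $a$. Let $Y$ be one of them. It is enough to show that $I$ takes at most $(m+1)^a$ values on $Y$.

For $e\in Y$ define
$$F(e)=Y\cap\bigcap_{i\notin I(e)}H_i.$$
Since $e\in F(e)$, we have $i\notin I(e)$ if and only if $F(e)\subseteq H_i$. Thus $F(e)$ determines $I(e)$.

Form the intersection one hyperplane at a time, starting from $Y$. Each step that changes the flat lowers its rank. Hence $F(e)$ is the intersection of $Y$ with at most $a$ of $H_1,\dots,H_m$, and there are at most $(m+1)^a$ such intersections. □

A family $\mathcal F$ of sets *shatters* a set $S$ if every subset of $S$ has the form $F\cap S$ with $F\in\mathcal F$.

**(2.4)** *There is an integer $D$ such that, for every $M\in\mathcal M$ and every length function on $M$, the family of short circuits shatters no set of size $D$.*

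*Proof.* Choose an integer $m\ge1$ such that
$$2^m-1>\bigl(c_1(2m)^{2h}+1\bigr)^h(m+1)^a,$$
and put $D=2^m$. Suppose that the short circuits shatter a set of size $D$. Name its elements $e_J$, where $J$ ranges over the subsets of $\{1,\dots,m\}$. For $i=1,\dots,m$ there is a short circuit $C_i$ that contains $e_J$ exactly when $i\in J$.

Let $X=C_1\cup\dots\cup C_m$. The length function restricts to a length function on $M|X$ whose total is at most $2m$. By (2.2), the nullity of $X$ is at most $c_1(2m)^{2h}$. On the other hand, for every nonempty $J$ we have $e_J\in X$ and $I(e_J)=J$. So $I$ takes at least $2^m-1$ values, which contradicts (2.3) and the choice of $m$. □

The lemma of Sauer [18] and Shelah [19] states that a family of subsets of an $n$-element set that shatters no set of size $D$ has at most $\sum_{i<D}\binom ni$ members. For $n\ge2$ this sum is at most $n^D$. Thus (2.4) implies the following.

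**(2.5)** *If $M\in\mathcal M$ and $|M|\ge2$, then for every length function $M$ has at most $|M|^D$ short circuits.*

## 3. BREAKERS

Here we prove (1.5) and (1.4). We need the $\varepsilon$-net theorem of Haussler and Welzl [12], in the form for measures given in [14, Chapter 10].

**(3.1)** *For every integer $D$ there is a constant $c_2$ with the following property. Let $\mu$ be a probability measure on a finite set $E$, and let $W\ge1$. Let $\mathcal F$ be a family of subsets of $E$, each of measure at least $1/W$, that shatters no set of size $D$. Then some set of at most $c_2W\log(2W)$ elements meets every member of $\mathcal F$.*

**(3.2)** *Let $\mathcal M$ be lean, and take $D$ from (2.4) and $c_2$ from (3.1). If $M\in\mathcal M$ has a length function $w$ with $w(E(M))\le W$, where $W\ge1$, then $M$ has a breaker of size at most $c_2W\log(2W)$.*

*Proof.* If $M$ has no circuit, take the empty set. Otherwise $w(E(M))\ge1$, and $\mu=w/w(E(M))$ is a probability measure in which every circuit has measure at least $1/W$. By (2.4) we may apply (3.1) to the family of short circuits. □

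*Proof of (1.5).* We construct restrictions $M_0=M,M_1,M_2,\dots$ of $M$ such that $w/2^i$ is a length function on $M_i$.

Suppose that $M_i$ has been constructed and that $2^i\le W$. By (3.2), applied to $M_i$ and $w/2^i$, there is a breaker $Z_i$ with
$$|Z_i|\le c_2\,2^{-i}W\log(2W).$$
Put $M_{i+1}=M_i\backslash Z_i$. Every circuit $C$ of $M_{i+1}$ is a circuit of $M_i$ that is not short, and so $w(C)\ge2^{i+1}$, as required.

We stop as soon as $2^i>W$. Then $M_i$ has no circuit, so its ground set is independent in $M$. Hence
$$r^*(M)\le\sum_j|Z_j|\le 2c_2W\log(2W).\qquad\square$$

For constant length functions this takes the following form.

**(3.3)** *For every lean class $\mathcal M$ there is a constant $c$ such that every $M\in\mathcal M$ of finite girth $g$ satisfies*
$$g\,r^*(M)\le c\,|M|\log\bigl(2r^*(M)\bigr).$$

*Proof.* Take $c\ge1$ as in (1.5), and put $d=r^*(M)$ and $W=|M|/g$. Both $d$ and $W$ are at least one. We must show that $d\le cW\log(2d)$, which is clear if $d\le W$. If $d>W$, apply (1.5) to the length function $1/g$. It gives $d\le cW\log(2W)\le cW\log(2d)$. □

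When $|M|$ is much larger than $r(M)$, a breaker may have to contain most of the elements. To prove (1.4) we therefore keep track of how many elements remain.

*Proof of (1.4).* Suppose first that $\mathcal M$ is lean, and take $D$ from (2.4). We show that $c=4D+8$ works. Let $M\in\mathcal M$ be loopless, with $n$ elements and finite girth $g$. Thus $n\ge g\ge2$.

Put $g_i=2^ig$. We construct sets $E(M)=X_0\supseteq X_1\supseteq\cdots$ such that $M|X_i$ has girth at least $g_i$ and
$$|X_{i+1}|\ge n^{-(2D+4)/g_i}\,|X_i|.\tag{$*$}$$
We stop when $X_i$ is independent, which happens at the latest when $g_i>n$.

Suppose that $X_i$ is dependent, so that $2\le g_i\le|X_i|\le n$. Give $M|X_i$ the length function $1/g_i$. By (2.5) it has at most $n^D$ short circuits. Let $Y$ be a random subset of $X_i$ containing each element independently with probability
$$p=n^{-(2D+2)/g_i}.$$
Since $g_i-1\ge g_i/2$, a given circuit lies in $Y$ with probability at most $p^{g_i}\le pn^{-D-1}$. So the expected number of short circuits in $Y$ is at most $p/n$.

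Delete from $Y$ one element of each short circuit that it includes. For some choice of $Y$, the remaining set $X_{i+1}$ satisfies
$$|X_{i+1}|\ge p|X_i|-p/n\ge p(1-1/n)|X_i|.$$
The set $X_i-X_{i+1}$ is a breaker, so $M|X_{i+1}$ has girth at least $g_{i+1}$. Moreover,
$$1-1/n\ge4^{-1/n}\ge n^{-2/n}\ge n^{-2/g_i},$$
which gives $(*)$.

The last set constructed is independent. Since $\sum_i1/g_i\le2/g$, it has at least $n^{1-(4D+8)/g}$ elements. This proves the bound.

Now suppose that $\mathcal M$ is not lean. We claim that there is an $\varepsilon>0$ such that, for all large $m$, some member of $\mathcal M$ has $2m$ elements, rank at most $m$ and girth at least $\varepsilon m$. If $\mathcal M$ contains all uniform matroids, take $U_{m,2m}$.

Otherwise $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids for some $q$, and we use the Gilbert–Varshamov construction. If $\varepsilon$ is small enough, then $\sum_{j\le\varepsilon m}\binom{2m}{j}q^j<q^m$ for all large $m$. We can then choose $2m$ vectors of $\mathrm{GF}(q)^m$ in turn, so that none is a linear combination of at most $\varepsilon m$ earlier ones. This proves the claim.

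For these matroids the inequality in (1.4) would give $(2m)^{c/(\varepsilon m)}\ge2$. Whatever the value of $c$, this is false for large $m$. □

## 4. COSIMPLE MATROIDS AND CODES

It remains to prove (1.3), (1.6) and (1.7). For $t\ge2$ let $\mathcal M_t$ be the class of matroids with no $U_{t,t+2}$ or $M(K_t)^*$ minor. It is lean, because $M(K_t)^*$ is representable over every field. The duals of its members are covered by the following theorem of Geelen and Whittle [10].

**(4.1)** *For every integer $t\ge2$ there is a constant $\lambda\ge2$ such that every simple matroid $N$ with no $U_{2,t+2}$ or $M(K_t)$ minor satisfies $|N|\le\lambda r(N)$.*

The next statement is (1.3).

**(4.2)** *For every $t\ge2$ there is a constant $c'$ such that every cosimple $M\in\mathcal M_t$ of rank $r\ge2$ has girth at most $c'\log r$.*

*Proof.* By (4.1) applied to $M^*$, we have $|M|\le\lambda r^*(M)$. If $|M|\le2r$, let $N=M$. Otherwise let $N$ be a restriction of $M$ to $2r$ elements, so that $r^*(N)\ge r$. In both cases
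$$1\le|N|\le2r\qquad\text{and}\qquad|N|\le\lambda r^*(N).$$
In particular $N$ has a circuit. Let $c$ be the constant of (3.3) for $\mathcal M_t$. Then $N$, and hence $M$, has a circuit of size at most $c\lambda\log(4r)\le3c\lambda\log r$. □

For (1.6) we need a circuit whose deletion has little effect on the corank.

**(4.3)** *For every $t\ge2$ there is a constant $c_3$ such that every $M\in\mathcal M_t$ of corank $d\ge1$ has a circuit $C$ with $r^*(M\backslash C)\ge d-c_3\log(2d)$.*

*Proof.* Let $Y$ consist of one element from each parallel class of nonloops of $M^*$. Then $|Y|\le\lambda d$ by (4.1). Every circuit of $M$ is the complement of a hyperplane of $M^*$. It is therefore a nonempty union of such classes, and so it meets $Y$.

Choose a circuit $C$ of $M$ with $g=|C\cap Y|$ minimum. The function equal to $1/g$ on $Y$ and zero elsewhere is a length function, and its total $|Y|/g$ lies between $1$ and $\lambda d/g$. By (1.5),
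$$d\le c\,\frac{\lambda d}{g}\log(2\lambda d).$$
Hence $g\le c_3\log(2d)$ for a suitable constant $c_3$. Finally, $C\cap Y$ spans $C$ in $M^*$, and so
$$r^*(M\backslash C)=r(M^*/C)\ge d-g.\qquad\square$$

*Proof of (1.6).* Let $M\in\mathcal M_t$ have corank $d$, and suppose that it does not have $k$ disjoint circuits. The complement of a basis has $d$ elements and meets every circuit, so it suffices to bound $d$. We may assume that $d\ge1$.

Delete circuits given by (4.3), one after another, until the corank is zero. These circuits are disjoint, and each deletion lowers the corank by at most $c_3\log(2d)$. Thus $d\le c_3k\log(2d)$. Since $\log(2d)\le2\sqrt d$, it follows that $d\le4c_3^2k^2$. Substituting this into the logarithm gives
$$d\le c_3k\log(8c_3^2k^2),$$
which for $k\ge2$ is at most a constant times $k\log k$. □

*Proof of (1.7).* Let $\mathcal M$ be the class of $\mathbb F$-representable matroids with no $N$ minor. It omits $U_{2,|\mathbb F|+2}$. If $q$ is a power of $p$, then $\mathcal M$ omits the $\mathrm{GF}(q)$-representable matroid $N$. For every other prime power $q$ it omits $\mathrm{PG}(2,q)$, which is not representable in characteristic $p$. Hence $\mathcal M$ is lean, and so is $\mathcal M^*$.

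Let $M$ be the matroid of the code. The minimal supports of nonzero codewords are the cocircuits of $M$. Thus $M^*$ has $n$ elements, corank $k$ and girth $\delta$, and the result follows from (3.3) applied to $\mathcal M^*$. □
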